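\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\Ela}{\mathbb{E}\mathrm{la}}
\newcommand{\HT}[1]{\mathbb{H}_{#1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\q}{/\!\!/}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Free coordinates for every constitutive tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
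An elastic material depends on $18$ parameters. Its known complete systems of invariants are much larger, and the systems of size $18$ apply only to generic materials. We remove both the redundancy and the genericity hypothesis, for every space of three-dimensional tensors defined by index symmetries. If the orbit space has dimension $d$, then $d+1$ systems of $d$ algebraically independent polynomial invariants suffice to identify all tensors without symmetry. Each remaining symmetry class is covered by finitely many systems of free rational coordinates. For elasticity, the systems come from $18$ explicit polynomials. We also prove that the field of invariants of every real representation of $\SO(3)$ or $\OO(3)$ is purely transcendental over $\RR$.
\end{abstract}

\maketitle

\section{Introduction}

A linear elastic material is described by a fourth-order tensor $\bC$ in a $21$-dimensional space $\Ela$. Turning the sample changes the tensor but not the material. Materials are therefore the orbits of $\SO(3)$ in $\Ela$, and they form an $18$-dimensional family. Piezoelectricity, nonlinear elasticity and strain-gradient theories lead in the same way to orbits in other tensor spaces. The basic problem, put forward by Boehler, Kirillov and Onat~\cite{BKO}, is to label these orbits by invariants.

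One kind of solution is complete but redundant. Olive, Kolev and Auffray~\cite{OKA} computed an integrity basis of $297$ polynomials for $\Ela$, later reduced to $294$~\cite{OKDD}. These polynomials separate all materials, but they are tied by many relations, and each new tensor space requires a new computation.

Another kind is economical but only generic. For elasticity, $39$ polynomials were given in~\cite{BKO}, and then $19$ polynomials, or $18$ rational functions, in~\cite{DADKO}. Algebraically independent generators of the real field of invariants are known for ternary forms of even degree~\cite{GHP}, for families of second-order tensors~\cite{OD}, and for representations with a vector summand~\cite{HJ1,HJ2}. Such systems leave out an exceptional set, which may contain tensors with no symmetry at all. The authors of~\cite{OKA} object to this restriction, and they also expect that no global system of $18$ invariants exists.

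The main result of this paper, Theorem~\ref{thm:main}, shows that the two advantages can be combined, at the cost of one discrete label. In any tensor space defined by index symmetries, \emph{every} tensor is identified by its symmetry class, the index of a chart in a finite list, and as many independent invariants as its class has dimensions. Neither the number of invariants nor, in general, the label can be improved upon (Remark~\ref{rem:optimal}). For elasticity, Theorem~\ref{thm:ela} gives the invariants of the triclinic class explicitly. Even for generic tensors, it lowers the number of polynomials in~\cite{DADKO} to the optimal value $18$.

In geometric terms, the strata of these orbit spaces are \emph{uniformly rational} at all their real points. Whether rationality implies this local property in general is a question of Gromov~\cite{Gro,BB}. We obtain it here from \emph{shears}, which add to one component of a tensor a covariant of the others. Reichstein~\cite{Rei} used automorphisms of this kind for matrix invariants.

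Our last result, Theorem~\ref{thm:rat}, concerns arbitrary real representations of $\SO(3)$ and $\OO(3)$, including irreducible ones, where there are no shears. We show that the field of invariants is always rational over $\RR$. Over $\CC$, rationality for binary forms is due to Katsylo and Bogomolov~\cite{Kat,BK}. It does not imply the real statement, but we use their two methods, a section and a double bundle. For irreducible representations we do not obtain charts at every tensor without symmetry. No proof in this paper relies on a computer.

\subsection*{Organization}
Section~\ref{sec:charts} defines charts and states the results. Section~\ref{sec:tools} collects the tools. The elasticity tensor is treated in section~\ref{sec:ela}, general tensor spaces in section~\ref{sec:general}, and tensors with symmetry in section~\ref{sec:sym}. Rationality is proved in section~\ref{sec:rat}, using two formulas given in an appendix.

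\subsection*{Notations}
Representations are real and finite-dimensional, and $G$ is a compact group.
\begin{itemize}
\item $\HT{n}$ is the space of harmonic tensors of order $n$ on $\RR^3$. For $h\in\HT{n}$, we write $h(u^{n-k},w^k)$ for its value on $n-k$ copies of $u$ and $k$ copies of $w$.
\item $\Oct$ is the octahedral group, and $D_2\subset\Oct$ is the group of diagonal rotations.
\item A \emph{covariant} is an equivariant polynomial map.
\item $V_\CC$ and $G_\CC$ are the complexifications. The dot product is extended bilinearly.
\item $V\q G$ is the affine variety with real coordinate ring $\RR[V]^G$.
\end{itemize}

\section{Charts and classification of materials}
\label{sec:charts}

Call $v\in V$ \emph{free} if its stabilizer $G_v$ is trivial. In elasticity these are the triclinic tensors. If $V$ has a free element, then $V\q G$ has dimension $d=\dim V-\dim G$.

\begin{defn}
A \emph{polynomial chart} is a system $p=(p_1,\dots,p_d)$ of algebraically independent polynomial invariants, together with a nonzero real polynomial $\Delta$ in $d$ variables, such that
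\[
\RR[V]^G\bigl[\Delta(p)^{-1}\bigr]=\RR\bigl[p_1,\dots,p_d,\Delta(p)^{-1}\bigr].
\]
Its \emph{domain} is the set of $v\in V$ with $\Delta(p(v))\neq0$.
\end{defn}

Every element of an integrity basis is then a polynomial in the $p_i$ divided by a power of $\Delta(p)$. Polynomial invariants separate real orbits. Hence, if $v$ lies in the domain and $v'$ is \emph{any} tensor with $p(v')=p(v)$, then $v'\in Gv$.

The tensors with stabilizer conjugate to $H$ form a \emph{symmetry class}. Its image in $V\q G$ lies in the Luna stratum $\Sigma_H$, which parametrizes the closed complex orbits with stabilizer conjugate to $H_\CC$. This stratum is smooth, irreducible, locally closed and defined over $\RR$~\cite{Lun}.

\begin{defn}
A \emph{rational chart} at a tensor $v$ of this class is a system of $\dim\Sigma_H$ real rational invariants, regular at $v$, which map a Zariski neighbourhood of the image of $v$ in $\Sigma_H$ isomorphically onto a Zariski open subset of an affine space.
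\end{defn}

A \emph{tensor space} is a subspace of some $(\RR^3)^{\otimes k}$ defined by linear relations between permutations of the indices, or a direct sum of such subspaces.

\begin{thm}\label{thm:main}
Let $G=\SO(3)$, let $V$ be a tensor space, and put $d=\dim V-3$.
\begin{enumerate}
\item The free tensors are covered by the domains of at most $d+1$ polynomial charts.
\item Each other symmetry class is covered by finitely many rational charts. This holds for every real representation of $\SO(3)$.
\end{enumerate}
\end{thm}

Proposition~\ref{prop:vector} gives an analogue of (1) for $\OO(N)$ and $\SO(N)$ in every dimension.

For elasticity, write $\bC=(\lambda,\mu,\ba,\bb,\bD)$ in the harmonic decomposition $\Ela\simeq2\HT{0}\oplus2\HT{2}\oplus\HT{4}$, as in~\cite{OKA}. Define three vectors by
\[
u\times x=(\ba\bb-\bb\ba)x\quad(x\in\RR^3),\qquad w=\ba u,\qquad \nu=u\times w .
\]

\begin{thm}\label{thm:ela}
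The $18$ polynomials
\begin{equation}\label{eq:18}
\begin{gathered}
\lambda,\quad\mu,\quad u\cdot u,\quad u\cdot w,\quad w\cdot w,\quad \ba(w,w),\quad \ba(w,\nu),\quad \tr(\ba\bb),\quad\tr(\ba^2\bb),\\
\bD(u^{4-k},w^k)\quad(0\le k\le4),\qquad \bD(u^{3-k},w^k,\nu)\quad(0\le k\le3)
\end{gathered}
\end{equation}
form a polynomial chart with domain $\{\nu\neq0\}$. Moreover, there are $19$ equivariant polynomial automorphisms of $\Ela$ such that every triclinic tensor is sent into this domain by at least one of them.
\end{thm}

\begin{thm}\label{thm:rat}
For $G=\SO(3)$ or $\OO(3)$ and every real representation $V$, the field $\RR(V)^G$ is purely transcendental over $\RR$.
\end{thm}

\begin{rem}\label{rem:optimal}
By invariance of domain, fewer than $d$ continuous invariants cannot separate the orbits in an open set of free tensors. Also, one chart cannot cover all triclinic elasticity tensors. At a monoclinic tensor, the slice representation of $\ZZ/2$ has $12$ even and $6$ odd coordinates. The manifold of triclinic materials therefore contains an open subset homeomorphic to $\RR^{13}\times\RR\mathrm{P}^5$. Its second Stiefel--Whitney class is nonzero, so it admits no continuous injection into $\RR^{18}$.
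\end{rem}

\section{Covariants and shears}
\label{sec:tools}

The first lemma is classical.

\begin{lem}\label{lem:values}
For representations $V,W$ and $v\in V$, every $z\in W^{G_v}$ is the value at $v$ of a covariant $V\to W$.
\end{lem}

\begin{proof}
Approximate the continuous map $gv\mapsto gz$ uniformly on $Gv$ by a polynomial map, and average over $G$. This shows that the values at $v$ of covariants are dense in $W^{G_v}$. They also form a linear subspace.
\end{proof}

If $V=V_1\oplus V_2$ and $\chi:V_2\to V_1$ is a covariant, the \emph{shear}
\[
(v_1,v_2)\longmapsto(v_1+\chi(v_2),v_2)
\]
is an equivariant polynomial automorphism. It preserves stabilizers and transforms polynomial charts into polynomial charts.

\begin{lem}\label{lem:criterion}
Let $p_1,\dots,p_d$ be real polynomial invariants and let $\Delta\neq0$ be a real polynomial. Suppose that, for every $P\in\CC^d$ with $\Delta(P)\neq0$, the fibre $p^{-1}(P)\subset V_\CC$ is a single $G_\CC$-orbit. Then $(p,\Delta)$ is a polynomial chart.
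\end{lem}

\begin{proof}
The induced map $V\q G\to\CC^d$ is bijective over $\{\Delta\neq0\}$. In characteristic zero, a bijective morphism from an irreducible variety onto a smooth variety is an isomorphism, by Zariski's main theorem. The resulting equality of algebras descends to $\RR$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\delta_\xi\in\RR[V]^G$ depend on a parameter $\xi$ in a real vector space, polynomially on each finite-dimensional subspace. Suppose that for each free $v$ there is $\xi$ with $\delta_\xi(v)\neq0$. Then there are $\xi_0,\dots,\xi_d$ such that the $\delta_{\xi_k}$ have no common free zero.
\end{lem}

\begin{proof}
A product of nonzero polynomials is nonzero. So, given finitely many free tensors, there is a single $\xi$ such that $\delta_\xi$ vanishes at none of them.

Let $Z$ be the Zariski closure, in $V\q G$, of the image of the free tensors not yet covered. Each component of $Z$ contains the image of such a tensor. Pick one for each component, and choose the next $\xi$ to suit all of them. Then $\dim Z$ decreases. Initially $\dim Z\le d$, so $Z$ is empty after $d+1$ steps.
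\end{proof}

In the rest of this section, $G=\SO(3)$.

\begin{lem}\label{lem:base}
For $(\ba,u)\in\HT{2}\oplus\HT{1}$, put $w=\ba u$, $\nu=u\times w$ and $\gamma=\nu\cdot\nu$. The invariants
\begin{equation}\label{eq:five}
u\cdot u,\quad u\cdot w,\quad w\cdot w,\quad\ba(w,w),\quad\ba(w,\nu)
\end{equation}
form a polynomial chart with $\Delta=\gamma=(u\cdot u)(w\cdot w)-(u\cdot w)^2$. Each complex fibre with $\gamma\neq0$ is a free orbit.
\end{lem}

\begin{proof}
The group $\SO(3,\CC)$ acts simply transitively on the pairs $(u,w)$ with a given invertible Gram matrix. Fix such a pair. Then $(u,w,\nu)$ is a basis, and $\nu$ is non-isotropic and orthogonal to $u$ and $w$.

In this basis, the equation $\ba u=w$ prescribes the first row of $\ba$. The last two invariants prescribe $\ba(w,w)$ and $\ba(w,\nu)$. The equation $\tr\ba=0$ prescribes $\ba(\nu,\nu)$. Thus there is exactly one solution $\ba$, and Lemma~\ref{lem:criterion} applies.
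\end{proof}

\begin{lem}\label{lem:simple}
Let $V=\HT{2}\oplus V'$, where $V'$ has a summand $\HT{2m}$ with $m\ge1$. Let $(\ba,v')$ be free. Then there are covariants $\chi_0:\HT{2}\to V'$ and $\chi_1:V'\to\HT{2}$ such that
\[
\ba+\chi_1\bigl(v'+\chi_0(\ba)\bigr)
\]
has three distinct eigenvalues.
\end{lem}

\begin{proof}
If $\ba$ already has this property, take $\chi_0=0$ and $\chi_1=0$. If $\ba=0$, then $v'$ is free, and $\chi_1(v')$ is arbitrary by Lemma~\ref{lem:values}.

In the remaining case, $\ba$ is the traceless part of $\alpha\,e\otimes e$, with $\alpha\neq0$ and $e$ a unit vector. Its stabilizer $K\simeq\OO(2)$ is the group of rotations preserving the line $\RR e$. Let $z\in\HT{2m}$ be a nonzero zonal harmonic about $e$. Its stabilizer is also $K$.

By Lemma~\ref{lem:values}, we can choose $\chi_0(\ba)=tz$ for any real $t$. Let $H$ be the stabilizer of $v'+tz$. As $t\to\infty$, we have $(v'+tz)/t\to z$. By the slice theorem, for large $t$ the group $H$ is conjugate to a subgroup of $K$. It therefore preserves a line $\RR f$, with $f$ a unit vector. Also $H\cap K=1$, since shears preserve stabilizers.

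If $H=1$, the value of $\chi_1$ is again arbitrary. If $H\neq1$, then $\RR f\neq\RR e$, because $H\not\subset K$. We may then give $\chi_1$ the value equal to the traceless part of $\beta f\otimes f$, with $\beta\neq0,\alpha$. The matrix $\alpha\,e\otimes e+\beta f\otimes f$ has rank two. On the plane spanned by $e$ and $f$ it is not scalar, as this would force $e\perp f$ and $\alpha=\beta$. So its eigenvalues are distinct.
\end{proof}

\begin{rem}\label{rem:D2}
Let $\ba\in\HT{2}$ be real with distinct eigenvalues, and work in an eigenbasis, so that $G_\ba=D_2$. Every representation splits into a $D_2$-fixed part and three isotypic components, one for each nontrivial character. A pair $(\ba,v')$ is free exactly when at least two of these three components of $v'$ are nonzero. For a vector $u$, this condition reads $u\times\ba u\neq0$. Each $\HT{n}$ with $n\ge1$ contains all three nontrivial characters.
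\end{rem}

\section{The elasticity tensor}
\label{sec:ela}

\begin{proof}[Proof of Theorem~\ref{thm:ela}]
Let $\sigma=(\tr\ba^2)^3-6(\tr\ba^3)^2$, which is twice the discriminant of $\ba$. By Lemma~\ref{lem:base}, some product $\gamma^k\sigma$ with $k\ge1$ is a polynomial in the five invariants~\eqref{eq:five}. Take $\Delta$ to be this polynomial multiplied by $\gamma$.

Prescribe complex values for~\eqref{eq:18} with $\Delta\neq0$. By Lemma~\ref{lem:base}, they determine $(\ba,u)$ up to a unique complex rotation. Fix such a pair. Since $\sigma\neq0$, the tensor $\ba$ has an orthonormal eigenbasis with distinct eigenvalues $a_i$. In this basis,
\[
(\ba\bb-\bb\ba)_{ij}=(a_i-a_j)b_{ij},
\]
so $u$ prescribes the off-diagonal entries of $\bb$. The values of $\tr\bb=0$, $\tr(\ba\bb)$ and $\tr(\ba^2\bb)$ prescribe the diagonal entries, by a Vandermonde system.

Next, use the basis $(u,w,\nu)$. The trace condition on $\bD$ expresses each component containing $\nu$ at least twice through components containing it fewer times. The nine components containing $\nu$ at most once therefore determine $\bD$. As $\dim\HT{4}=9$, they are linear coordinates on $\HT{4}$.

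Hence the fibre is a single orbit, and Lemma~\ref{lem:criterion} shows that~\eqref{eq:18} is a polynomial chart. Its domain is $\{\gamma\sigma\neq0\}$. Suppose that a real tensor has $\sigma=0$, say $a_1=a_2$. Then $u_3=0$, so $\ba u=a_1u$ and $\nu=0$. The domain is thus $\{\nu\neq0\}$.

Now consider the automorphisms obtained by performing, in order, the three shears
\[
(\bb,\bD)\mapsto(\bb,\bD)+\chi_0(\ba),\qquad
\ba\mapsto\ba+\chi_1(\bb,\bD),\qquad
\bb\mapsto\bb+\chi_2(\ba)\bD,
\]
where $\chi_2:\HT{2}\to\operatorname{Hom}(\HT{4},\HT{2})$ is a covariant. Let $\bC$ be triclinic. By Lemma~\ref{lem:simple}, the first two shears can give $\ba$ distinct eigenvalues. By Remark~\ref{rem:D2}, the pair $(\bb,\bD)$ then has nonzero components for at least two nontrivial characters of $D_2$.

By Lemma~\ref{lem:values}, $\chi_2(\ba)$ can be any $D_2$-equivariant linear map. We choose it so that the new $\bb$ has nonzero components for these two characters. Then $u$ has at least two nonzero coordinates in the eigenbasis of $\ba$, and so $\nu\neq0$.

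Finally, apply Lemma~\ref{lem:cover} with $d=18$ and $\xi=(\chi_0,\chi_1,\chi_2)$, where $\delta_\xi$ is $\gamma$ composed with the three shears.
\end{proof}

\begin{rem}
The proof is also a reconstruction procedure. Any real values of~\eqref{eq:18} for which the Gram matrix of $(u,w)$ is positive definite and $\Delta\neq0$ come from exactly one orbit in $\Ela$. A tensor in this orbit is found by choosing $u$ and $w$, and then solving linear equations.
\end{rem}

\section{General tensor spaces}
\label{sec:general}

We distinguish two cases, according to whether $V$ has a vector summand.

\subsection{Spaces with a vector summand}

This case works in any dimension. At generic tensors, the construction is the reduction by successive vectors used in~\cite{HJ1,HJ2}. The correction terms $\chi_k$ below extend it to all free tensors.

\begin{prop}\label{prop:vector}
Let $G=\SO(N)$ or $\OO(N)$, with $N\ge3$. Let $V=\RR^N\oplus V'$, where $V'$ has a summand $\HT{m}(\RR^N)$ of harmonic tensors of order $m\ge2$. If $G=\SO(3)$, allow $m=1$ as well. Then the free elements of $V$ are covered by at most $d+1$ polynomial charts, where $d=\dim V-\dim G$.
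\end{prop}

\begin{proof}
Put $r=N-1$ for $\SO(N)$ and $r=N$ for $\OO(N)$. Let $U_k$ be the span of $e_{k+1},\dots,e_N$, and let $G_k\subset G$ be the subgroup preserving each of the lines $\RR e_1,\dots,\RR e_k$.

\emph{Step 1: a filtration of $V'$.} Put $K_0=V'$. For $1\le k<r$, define $\psi_k:K_{k-1}\to U_k$ by projecting the vector $h(e_k^{m-1},\cdot)$ onto $U_k$, where $h$ is the component in $\HT{m}(\RR^N)$. Put $K_k=\ker\psi_k$. This subspace is $G_k$-stable.

For $m\ge2$, induction gives $K_k\supset\HT{m}(U_k)$. Hence $K_{k-1}$ contains the harmonic polynomials $\operatorname{Im}(x_k+ix_j)^m$ for $j>k$, and $\psi_k$ is onto. For $\SO(3)$ and $m=1$, only $\psi_1$ occurs, and it is clearly onto. Let $\pi_k$ be the orthogonal projection of $V'$ onto $K_k$.

Let $F_k$ be the variety of orthogonal complex tuples $\uu=(u_1,\dots,u_k)$ with all $s_i=u_i\cdot u_i$ nonzero. Such a tuple can be written $g(t_1e_1,\dots,t_ke_k)$, with $g\in G_\CC$ unique up to $(G_k)_\CC$. Thus $K_k(\uu)=g(K_k)_\CC$ is well defined, and $g\pi_kg^{-1}$ is a regular equivariant function on $F_k$. After multiplication by a power of $s_1\cdots s_k$, this function is the restriction of a covariant $\Pi_k(\uu)$. Similarly, let $P_k(\uu)$ be $s_1\cdots s_k$ times the orthogonal projection onto $\uu^\perp$. It is polynomial in $\uu$.

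\emph{Step 2: a family of charts.} Choose covariants $\chi_k:(\RR^N)^k\oplus V'\to\RR^N$ for $0\le k<r$. For $v=(u_0,v_0)\in V$, put $u_1=u_0+\chi_0(v_0)$. For $1\le k<r$, with $\uu=(u_1,\dots,u_k)$, put
\[
v_k=\Pi_k(\uu)v_{k-1},\qquad
u_{k+1}=P_k(\uu)\bigl(h_{k-1}(u_k^{m-1},\cdot)+\chi_k(\uu,v_k)\bigr),
\]
where $h_{k-1}$ is the component of $v_{k-1}$ in $\HT{m}(\RR^N)$. All these are covariants of $v$.

For fixed $\uu\in F_k$, the map $v_{k-1}\mapsto(u_{k+1},v_k)$ is a bijection
\[
K_{k-1}(u_1,\dots,u_{k-1})\longrightarrow\uu^\perp\times K_k(\uu).
\]
Indeed, for $\chi_k=0$ it is the isomorphism $(\psi_k,\pi_k)$ up to nonzero factors, and the term $\chi_k$ only adds a function of $v_k$ to $u_{k+1}$. Put $\delta=s_1\cdots s_r$. By induction, $v\mapsto(u_1,\dots,u_r,v_{r-1})$ is an equivariant bijection from $\{\delta\neq0\}\subset V_\CC$ onto the set of pairs $(\uu,z)$ with $\uu\in F_r$ and $z\in K_{r-1}(u_1,\dots,u_{r-1})$.

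The group $G_r\simeq(\ZZ/2)^r$ acts by all sign changes of $t_1,\dots,t_r$. Choose a basis $(\ell_j)$ of $K_{r-1}^*$ made of $G_r$-eigenvectors. For each $j$, there is a monomial $t^{\alpha_j}$ such that $t^{\alpha_j}\ell_j(g^{-1}v_{r-1})$ does not depend on the choice of signs. This is a real invariant function, regular on $\{\delta\neq0\}$. Multiplying by a power of $\delta$ turns it into a polynomial $p_j$.

The group $G_\CC$ acts simply transitively on the tuples in $F_r$ with given $s_i$. For a fixed tuple, the $p_j$ are linear coordinates of $z$. By Lemma~\ref{lem:criterion}, the $s_i$ and $p_j$ form a polynomial chart with $\Delta=\delta$.

\emph{Step 3: every free element lies in one of these charts.} Let $v$ be free. If $u_0\neq0$, take $\chi_0=0$. Otherwise $v_0$ is free, and Lemma~\ref{lem:values} lets us make $u_1\neq0$.

Suppose that $u_1,\dots,u_k$ are nonzero. By the equivariant bijections of Step 2, the pair $(\uu,v_{k-1})$ is free. If $\chi_k=0$ gives $u_{k+1}\neq0$, keep this choice. Otherwise $v_{k-1}\in K_k(\uu)$, so $v_k$ equals $v_{k-1}$ up to a nonzero invariant factor. Then $(\uu,v_k)$ is free, and we can choose $\chi_k(\uu,v_k)$ to be a nonzero vector of $\uu^\perp$. Again $u_{k+1}\neq0$.

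Thus $\delta(v)\neq0$ for some $\xi=(\chi_0,\dots,\chi_{r-1})$. Lemma~\ref{lem:cover} completes the proof.
\end{proof}

Each of these charts maps the real orbits in its domain bijectively onto $(0,\infty)^r\times\RR^{d-r}$.

\subsection{Spaces with a deviatoric summand}

\begin{prop}\label{prop:dev}
Let $G=\SO(3)$ and $V=\HT{2}\oplus V'$, where $V'$ has a summand $\HT{2m}$ with $m\ge1$. Then the free elements of $V$ are covered by at most $d+1$ polynomial charts.
\end{prop}

\begin{proof}
Put $M=\dim V'$. Choose covariants $\chi_0,\chi_1$ of the types in Lemma~\ref{lem:simple}, and let $(\ba,v')$ denote the result of the two corresponding shears. Choose further covariants
\[
\theta:\HT{2}\to\operatorname{Hom}(V',\HT{1}),\qquad
\ell:\HT{2}\oplus\HT{1}\to\operatorname{Hom}(V',\RR^{M-3}),
\]
where $G$ acts trivially on $\RR^{M-3}$. Put $u=\theta(\ba)v'$. Let $p$ consist of the five invariants~\eqref{eq:five} and the $M-3$ entries of $\ell(\ba,u)v'$. There are $M+2=d$ of them.

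Let $E(\ba,u)$ be the determinant of the linear map
\[
\bigl(\theta(\ba),\ell(\ba,u)\bigr):V'\longrightarrow\HT{1}\oplus\RR^{M-3}.
\]
It is a polynomial invariant of $(\ba,u)$. By Lemma~\ref{lem:base}, some $\gamma^kE$ is a polynomial in~\eqref{eq:five}. Let $\Delta$ be this polynomial multiplied by $\gamma$. A value of $p$ with $\Delta\neq0$ determines $(\ba,u)$ up to a unique complex rotation. It then determines exactly one $v'$, because $E\neq0$. So, if $E$ is not identically zero, $p$ is a polynomial chart with domain $\{\gamma E\neq0\}$.

Now fix a free tensor. Choose $\chi_0,\chi_1$ so that $\ba$ has distinct eigenvalues. By Remark~\ref{rem:D2}, there is a surjective $D_2$-equivariant map $V'\to\HT{1}$ sending $v'$ to a vector $u$ with $u\times\ba u\neq0$. By Lemma~\ref{lem:values}, this map is the value $\theta(\ba)$ of a covariant. The pair $(\ba,u)$ is free, so $\ell(\ba,u)$ can be prescribed arbitrarily. We choose it so that $E\neq0$. It remains to apply Lemma~\ref{lem:cover} to $\delta_\xi=\gamma E$, with $\xi=(\chi_0,\chi_1,\theta,\ell)$.
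\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A tensor space is a representation of $\mathrm{SL}(3,\RR)$. We use Elliott's branching rule~\cite{Ell}. Consider an irreducible constituent whose two Dynkin labels are $p\ge q$, in either order. Its restriction to $\SO(3)$ is the sum, over the integers $K=q,q-2,\dots$ with $K\ge0$, of
\[
\HT{K}\oplus\HT{K+1}\oplus\dots\oplus\HT{K+p}\quad\text{if }K>0,
\qquad
\HT{p}\oplus\HT{p-2}\oplus\cdots\quad\text{if }K=0.
\]
If $p$ or $q$ is odd, the restriction contains $\HT{1}$. If both are even and $p\ge2$, it contains $\HT{2}$. In that case it also contains $\HT{4}$, unless $(p,q)=(2,0)$.

The representations $\HT{0}$, $\HT{1}$ and $\HT{2}$ have no free elements, even after adding trivial summands. So a tensor space with a free element contains $\HT{1}\oplus\HT{m}$ or $\HT{2}\oplus\HT{2m}$ for some $m\ge1$. One of Propositions~\ref{prop:vector} and~\ref{prop:dev} applies.
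\end{proof}

\section{Tensors with symmetry}
\label{sec:sym}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $V$ be any representation of $\SO(3)$, and let $v$ have stabilizer $H\neq1$. The group $\Gamma=N(H)/H$ acts on $V^H$, and $v$ is free for this action. By Luna's theory~\cite{Lun} (see also~\cite{ADGK}), the natural map $V^H\q\Gamma\to V\q G$ identifies a Zariski neighbourhood of the image of $v$ with an open subset of $\Sigma_H$. Since $\Sigma_H$ is locally closed, functions regular at this point extend to rational $G$-invariants regular at $v$. It therefore suffices to construct a rational chart for $\Gamma$ at $v$.

The list of closed subgroups of $\SO(3)$ gives the following possibilities. If $H$ is finite cyclic, then $\Gamma\simeq\OO(2)$. If $H=D_2$, then $\Gamma\simeq S_3$. In all other cases $\Gamma$ has order at most two. There is nothing to prove if $\Gamma$ is trivial.

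\emph{The group $\ZZ/2$.} Choose even coordinates $x_i$ and odd coordinates $y_j$, with $y_1(v)\neq0$. The functions $x_i$ and $y_1y_j$, including $y_1^2$, form a chart.

\emph{The group $S_3$.} The space $V^H$ is a sum of lines, fixed by $\ZZ/3$, and of planes with complex coordinates $z_j$. A rotation multiplies each $z_j$ by the same cube root of unity, and a reflection conjugates each $z_j$. Since $v$ is free, we may assume $z_1(v)\neq0$.

The map $(z_1,\bar z_1)\mapsto(z_1^2/\bar z_1,\bar z_1^2/z_1)$ is an isogeny of tori of degree three, with kernel $\ZZ/3$. So the quotient of $\{z_1\bar z_1\neq0\}$ by $\ZZ/3$ is open in an affine space. Its coordinates are those on the lines, and the real and imaginary parts of $z_1^2/\bar z_1$ and of $z_j/z_1$ for $j>1$. The remaining group $\ZZ/2$ acts on these coordinates by signs and does not fix the image of $v$. We are reduced to the first case.

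\emph{The group $\OO(2)$.} Now rotations act on the planes by $z_j\mapsto e^{ik_j\varphi}z_j$, and a reflection again conjugates the $z_j$. Since $v$ is free, the weights $k_j$ with $z_j(v)\neq0$ have greatest common divisor one. A unimodular Laurent monomial substitution in these $z_j$ gives one coordinate $\zeta$ of weight one and other coordinates of weight zero. Replace each remaining $z_j$ by $z_j\zeta^{-k_j}$.

This change of variables is an isomorphism near $v$, and it commutes with conjugation. Locally, the quotient by $\SO(2)$ has as coordinates $\zeta\bar\zeta$, the coordinates on the lines, and the real and imaginary parts of the variables of weight zero. Once more, the remaining involution acts by signs and the first case applies.

Finally, the Zariski topology is Noetherian, so finitely many of these charts cover the class.
\end{proof}

For elasticity, the charts of the triclinic, monoclinic, orthotropic, trigonal, tetragonal, transversely isotropic, cubic and isotropic classes have respectively $18$, $12$, $9$, $6$, $6$, $5$, $3$ and $2$ coordinates.

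\section{Rationality for all representations}
\label{sec:rat}

In this section, varieties and maps are defined over $\RR$, and \emph{rational} means purely transcendental over $\RR$. An action is \emph{generically free} if a general complex point has trivial stabilizer. We use two standard facts~\cite{BK,CTS}.

\begin{itemize}
\item \emph{Sections.} If $Z\subset X$ is stable under a subgroup $\Gamma\subset G$ and $G\times_\Gamma Z\to X$ is birational, then $\RR(X)^G=\RR(Z)^\Gamma$.
\item \emph{The no-name lemma.} Let $\Gamma$ act generically freely on $X$. Let $Y$ be an equivariant vector, affine or projectivized vector bundle over a dense invariant open subset of $X$. Then $\RR(Y)^\Gamma$ is purely transcendental over $\RR(X)^\Gamma$. For a vector bundle, the generators can be chosen linear on the fibres.
\end{itemize}

\begin{defn}
A representation $W$ of $\Gamma$ is \emph{good} if the action on $\PP(W)$ is generically free and $\RR(\PP(W))^\Gamma$ is rational.
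\end{defn}

\begin{lem}\label{lem:good}
Let $W$ be good and let $V=W\oplus V'$. Then $V$ is good and $\RR(V)^\Gamma$ is rational. If an involution commutes with $\Gamma$, preserves $V'$ and acts on $W$ by a scalar, then the field of invariants of $\Gamma\times\ZZ/2$ on $V$ is rational as well.
\end{lem}

\begin{proof}
Birationally, $\PP(V)$ is a vector bundle over $\PP(W)$. This proves that $V$ is good. Likewise, $V$ is birationally the sum of three vector bundles over $\PP(W)$: the tautological line bundle and the two eigenspaces of the involution in $V'$. Apply the no-name lemma to each. This gives
\[
\RR(V)^\Gamma=K(t_1,\dots,t_k),\qquad K=\RR(\PP(W))^\Gamma,
\]
where the involution fixes $K$ and acts on the $t_i$ by signs. Its fixed field is generated over $K$ by $k$ independent monomials.
\end{proof}

Both three-dimensional irreducible representations of $\Oct$ are good. They define the same faithful action on $\PP^2$, whose invariants are generated by $s_4/s_2^2$ and $s_6/s_2^3$, where $s_k=x^k+y^k+z^k$. The two-dimensional irreducible representation of $S_3$ is good for a similar reason.

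\begin{prop}\label{prop:good}
For every $n\ge3$, the representation $\HT{n}$ of $\SO(3)$ is good.
\end{prop}

\begin{proof}
Recall from~\cite{OKA} that the Cartan map identifies the complexification of $\HT{n}$ with the binary forms of degree $2n$.

\emph{The case $n=3$.} Six general points on the projective line have no automorphism, so the action on $\PP(\HT{3})$ is generically free. The invariants of even degree form a polynomial ring on generators $I_2,I_4,I_6,I_{10}$, where $I_k$ has degree $k$~\cite{SB}. An invariant rational function of degree zero is a quotient of two such invariants. Hence
\[
\RR(\PP(\HT{3}))^{\SO(3)}=\RR\bigl(I_4/I_2^2,\;I_6/I_2^3,\;I_{10}/I_2^5\bigr).
\]

\emph{The case $n=5$.} Since $\Lambda^2\HT{3}=\HT{1}\oplus\HT{3}\oplus\HT{5}$, each $h\in\HT{5}$ defines a skew operator $T_h$ on the seven-dimensional space $\HT{3}$. By Appendix~\ref{app}, there is a complex pair $(h,f)$ such that $\ker T_h=\CC f$ and the map $h'\mapsto T_{h'}f$ has rank six. This rank is maximal, because the image lies in $f^\perp$.

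Over the open subset of $\PP(\HT{3})$ where the rank is six, the pairs $([h],[f])$ with $T_hf=0$ form a projectivized vector bundle with fibre $\PP^4$. Its total space has dimension $10$. It maps injectively to $\PP(\HT{5})$ on the nonempty open set where $T_h$ has rank six. It is therefore birational to $\PP(\HT{5})$. The case $n=3$ and the no-name lemma show that $\HT{5}$ is good.

\emph{The cases $n=4$ and $n\ge6$.} Let $J_1,J_2,J_3$ be the infinitesimal rotations acting on $\HT{n}$. For $X\in\HT{2}$, put $\widehat X=\sum X_{ij}J_iJ_j$, a symmetric operator. Define a quadratic covariant $q:\HT{n}\to\HT{2}$ by
\[
\tr\bigl(q(h)X\bigr)=\langle h,\widehat Xh\rangle .
\]
Put $A_3=J_1J_2+J_2J_1$, and define $A_1,A_2$ cyclically. Then $q(h)$ is diagonal exactly when $\langle h,A_ih\rangle=0$ for $i=1,2,3$.

We first show that $\dim\ker A_i=1$. In a weight basis, $A_3$ is a multiple of $J_+^2-J_-^2$. It splits into two tridiagonal blocks of sizes $n$ and $n+1$, with zero diagonal and nonzero adjacent entries. Such a block is invertible if its size is even, and has corank one if its size is odd. The operators $A_1,A_2$ are conjugate to $A_3$.

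Write $\HT{n}=L\oplus U$, where $L$ is the $D_2$-fixed part and $U=U_1\oplus U_2\oplus U_3$ is the sum of the other isotypic components. Then $A_iL\subset U_i$ and
\[
\dim L=\tfrac14\bigl(2n+1+3(-1)^n\bigr)\ge3 .
\]
For $h=l+u$, with $u=u_1+u_2+u_3$, the three equations become
\begin{equation}\label{eq:slice}
2\langle l,A_iu_i\rangle+\langle u,A_iu\rangle=0,\qquad i=1,2,3.
\end{equation}
They are affine in $l$.

We claim that their linear parts are independent for general $u$. The vectors $A_iu_i$ range independently over the subspaces $R_i=L\cap(L\cap\ker A_i)^\perp$, each of dimension at least $\dim L-1$. This proves the claim if $\dim L\ge4$.

If $\dim L=3$, then $n=4$ or $7$. Three subspaces of dimension at least two which span $L$ admit independent representatives. So we need only check that the $A_i$ have no common kernel. Their sum is $(J_1+J_2+J_3)^2-\sum J_i^2$, whose eigenvalues are $n(n+1)-3k^2$ with $k\in\ZZ$. These are nonzero for $n=4$ and $n=7$. The claim follows.

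Let $Z$ be the set of solutions of~\eqref{eq:slice} at which the linear parts are independent. It is an $\Oct$-equivariant affine bundle over a dense open subset of $U$. It is smooth, irreducible, of dimension $2n-2$, and stable under scaling.

Next, $q(h)$ has distinct eigenvalues for general $h\in Z$. Otherwise two diagonal entries of $q$ would agree on all of $Z$. By $\Oct$-symmetry all three would agree, so $q|_Z=0$. At a real point $h\in Z$, the differential of $q$ would then have rank at most three. Thus $\widehat Xh=0$ for all $X$ in some real plane of $\HT{2}$. The cubic form $\det$ has a nontrivial real zero $X$ in this plane. Such an $X$ has eigenvalues $c,-c,0$, so $\widehat X$ is a multiple of a rotation conjugate of $A_3$. Hence $h\in\SO(3)\cdot\ker A_3$. This set has dimension at most four, whereas the real points of $Z$ have dimension $2n-2\ge6$, a contradiction.

A rotation carrying a diagonal matrix with distinct eigenvalues to a diagonal matrix lies in $\Oct$. So the map $\SO(3)\times_{\Oct}Z\to\HT{n}$ is generically injective. Both sides have dimension $2n+1$, so it is birational. The same holds after projectivization.

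Finally, $U$ is a sum of three-dimensional irreducible representations of $\Oct$, so it is good by Lemma~\ref{lem:good}. Since $\PP(Z)$ is an equivariant affine bundle over a dense open subset of $\PP(U)$, the no-name lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
We have $\OO(3)=\SO(3)\times\{\pm1\}$, and $-1$ acts on each irreducible summand by a sign. We treat both groups together, omitting the factor $\{\pm1\}$ for $\SO(3)$. If $V$ contains some $\HT{n}$ with $n\ge3$, apply Proposition~\ref{prop:good} and Lemma~\ref{lem:good}. Assume from now on that it does not.

Suppose that $V=\HT{2}\oplus V'$. Requiring the first component to be diagonal gives a linear section with group $\Oct\times\{\pm1\}$. If $V'$ contains $\HT{1}$ or $\HT{2}$, this section contains a three-dimensional irreducible representation of $\Oct$. Otherwise $\Oct$ acts through $S_3$, and the section contains its two-dimensional representation. In both cases, Lemma~\ref{lem:good} applies.

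In the remaining case, $V$ is a sum of scalars and vectors. Require the first vector, if there is one, to lie in $\RR e_3$. Require the second, if there is one, to lie in $\RR e_1\oplus\RR e_3$. This is a linear section on which the remaining group acts by sign changes of the coordinates. The invariant Laurent monomials form a lattice, and any basis of this lattice freely generates the field of invariants.
\end{proof}

\appendix

\section{Two transvectants}
\label{app}

For binary forms $h$ of degree $10$ and $f$ of degree $6$, the operator $T_h$ is, up to a nonzero constant, the transvectant
\[
(h,f)_5=\sum_{i=0}^5(-1)^i\binom5i
\frac{\partial^5h}{\partial x^{5-i}\partial y^i}\,
\frac{\partial^5f}{\partial x^i\partial y^{5-i}}.
\]
If $f=x^cy^{6-c}$, only the terms $i=c-1$ and $i=c$ contribute. For $\alpha+\beta=10$ and $0\le c\le6$, this gives
\begin{align*}
(x^\alpha y^\beta,x^3y^3)_5
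&=360\,\alpha(\alpha-1)\beta(\beta-1)(\alpha-\beta)\,x^{\alpha-2}y^{\beta-2},\\
(x^5y^5,x^cy^{6-c})_5
&=120\,(-1)^c\,c!\,(6-c)!\left[\binom5c^2-\binom5{c-1}^2\right]x^cy^{6-c}.
\end{align*}
The first coefficient is nonzero exactly for $\alpha\in\{2,3,4,6,7,8\}$. The second vanishes only for $c=3$. So the pair $h=x^5y^5$, $f=x^3y^3$ has the two properties used in Proposition~\ref{prop:good}.

\end{document}
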